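# Nonlocal softening of the surface modes of a harmonically trapped, two-dimensional dipolar Fermi gas in the hydrodynamic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface modes of a trapped two-dimensional dipolar Fermi gas have the universal frequencies $\sqrt m\,\omega_0$ when its energy is approximated by a local functional. We determine what replaces this law when the nonlocal Hartree interaction is retained in Thomas-Fermi hydrodynamics. For any equation of state obeying a stability condition, we prove that a repulsive interaction which decreases with distance pushes every surface mode with $m\ge2$ strictly below $\sqrt m\,\omega_0$. For dipoles, we obtain the exact leading shift at large particle number $N$, for every $m$ and for arbitrary coupling and tilt angle $\theta$ within the stable regime. The shift is of order $N^{-1/2}$, is independent of the short-distance cutoff, and is proportional to $P_2(\cos\theta)$. It vanishes at the magic angle, and the tilt leaves the surface doublets unsplit at this order. Closed forms are given for all $m$ at weak and strong coupling.

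## I. Introduction

Van Zyl, Zaremba and Towers [1] studied the hydrodynamic modes of a two-dimensional (2D) spin-polarized dipolar Fermi gas in an isotropic trap of frequency $\omega_0$. Apart from a small von Weizsäcker (vW) gradient term, their energy density is, with $\hbar=M=1$,

$$
e(n)=\pi n^2+\tfrac25C_{dd}\,n^{5/2},\qquad C_{dd}=\tfrac{128\sqrt\pi}{9}\,a_{dd},\tag{1}
$$

where $a_{dd}$ is the dipolar length. In the Thomas-Fermi (TF) limit they found that the nodeless mode of angular momentum $m$ has frequency $\sqrt m\,\omega_0$ at every coupling. They traced this to the locality of Eq. (1), in agreement with Refs. [2–4].

The Hartree-Fock energy also contains the nonlocal term [5,6]

$$
E_{\rm nl}=-\pi a_{dd}\int d^2x\;n\sqrt{-\nabla^2}\,n .\tag{2}
$$

It is small in a large cloud and was omitted in Ref. [1]. Since the local terms do not move the surface modes at all, it nevertheless controls their departure from universality. We therefore consider

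$$
E[n]=\int d^2x\left[e(n)+\tfrac12\omega_0^2r^2n+\tfrac12\,n\,Wn\right],\qquad
(Wn)(\mathbf x)=\int d^2z\;w(\mathbf z)\,[n(\mathbf x-\mathbf z)-n(\mathbf x)].\tag{3}
$$

The subtraction leaves the entire energy of a uniform gas in $e(n)$. For dipoles tilted by $\theta$ from the normal,

$$
w(\mathbf z)=a_{dd}\,\frac{P_2(\cos\theta)-\frac32\sin^2\theta\,\cos2\varphi_z}{|\mathbf z|^3}\;\chi(|\mathbf z|/\ell).\tag{4}
$$

Here $\chi\ge0$ is any nondecreasing cutoff with $\chi(\infty)=1$ and $\int_0^\infty\chi(t)t^{-2}dt<\infty$. At $\theta=0$, Eq. (2) is recovered for smooth densities as $\ell\to0$.

Nonlocal shifts are known in related settings. The closest work is by Lima and Pelster [7] and by Abad, Recati and Stringari [8], who used variational scaling to treat the quadrupole mode of a three-dimensional dipolar Fermi gas. Ref. [8] finds it slightly below $\sqrt2\,\omega_0$. The modes of dipolar condensates have been obtained by polynomial methods in three dimensions [9] and numerically in quasi-2D [10]. For the 2D Fermi gas, the kinetic theory of Babadi and Demler [11] treats the nonlocal term as negligible and gives $\sqrt2\,\omega_0$ in the hydrodynamic limit. The sum-rule bound from which we start is standard, and has been applied to multipole modes of condensates [2] and quantum dots [12]. To our knowledge, neither the general sign of the shift nor its exact leading value for the whole 2D ladder has been established.

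Section II formulates the hydrodynamic problem and states the results. They are proved in Sec. III, and their scope is discussed in Sec. IV.

## II. Nonlocal TF hydrodynamics

We allow any $e\in C^2[0,\infty)$ with $e(0)=e'(0)=0$, and any real, even $w$, subject to

$$
e''\ge b>0,\qquad B\equiv\int d^2z\,|w|<b/2 .\tag{5}
$$

The operator $W$ has norm at most $2B$ on both $L^2$ and $L^\infty$, so Eq. (5) makes the energy strictly convex. We write $\kappa=2B/b<1$. For example, Eq. (1) with $w=a_{dd}(z^2+\ell^2)^{-3/2}$ satisfies Eq. (5) whenever $\ell>2a_{dd}$.

It is convenient to fix a microscopic unit of length, put $\epsilon=\omega_0$, and measure positions and times in units of $1/\epsilon$, without rescaling $n$. The trap becomes $r^2/2$ and frequencies are in units of $\omega_0$. The kernel becomes $w_\epsilon(\mathbf z)=\epsilon^{-2}w(\mathbf z/\epsilon)$, which leaves $B$ unchanged. The particle number is $N=\epsilon^{-2}\int n\,d^2x$.

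The equilibrium density at chemical potential $\mu>0$ solves

$$
n=G\!\left(\mu-\tfrac12r^2-Wn\right),\tag{6}
$$

where $G$ is the inverse of $e'$, extended by zero to negative arguments. Since $G$ has Lipschitz constant at most $1/b$, the right-hand side is a contraction with constant $\kappa$ in the maximum norm. There is thus a unique bounded continuous solution. It obeys $n\le\mu/[b(1-\kappa)]$ and vanishes for $r^2>2\mu/(1-\kappa)$. Comparing Eq. (6) with its translates shows that $n$ is Lipschitz. Inside the cloud $\Omega=\{n>0\}$, differentiation gives

$$
e''(n)\nabla n+W\nabla n=-\mathbf x .\tag{7}
$$

Let $\sigma e^{-i\omega t}$ be a density fluctuation supported in $\Omega$, and $f$ the fluctuation of the local chemical potential. The linearized continuity and Euler equations are

$$
\omega^2\sigma=Lf\equiv-\nabla\cdot(n\nabla f),\qquad f=H\sigma\equiv e''(n)\sigma+W\sigma\qquad\text{in }\Omega .\tag{8}
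$$

The operator $L$ is defined by closing the form $\int n|\nabla f|^2$ on smooth functions, which corresponds to zero current at the edge. The operator $H$ is bounded, and $H\ge b-2B$. The squared frequencies therefore form the spectrum of

$$
A=HL,
$$

which is nonnegative and self-adjoint for the product $(f,f')=\langle f,H^{-1}f'\rangle$. Here $\langle\cdot,\cdot\rangle$ is the $L^2$ product. For bounded $\mu$, the two associated norms are equivalent uniformly in $\epsilon$.

When $W=0$, the surface mode of Ref. [1] is $f=h\equiv r^me^{im\varphi}$.

### A. The surface-mode frequencies

For a radial kernel $w$ and a radial, decreasing density $n$, define

$$
K_k(r,s)=\int_{-\pi}^{\pi}dt\;w\!\left(\sqrt{r^2+s^2-2rs\cos t}\right)\cos kt
$$

and

$$
\Delta_m[n,w]=\frac{m\displaystyle\iint dr\,ds\;rs\,n'(r)n'(s)\left[\tfrac12\left(r^{m-1}-s^{m-1}\right)^2K_1+(rs)^{m-1}(K_1-K_m)\right]}{\displaystyle\int dr\;r^{2m}\,|n'(r)|}.\tag{9}
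$$

**Exact inequality.** Assume Eq. (5), and let $w\ge0$ be radial and nonincreasing. Then the cloud is a disc, and the lowest frequency with angular momentum $m$ obeys

$$
\omega_{m,0}^2\le m-\Delta_m[n,w_\epsilon].\tag{10}
$$

Moreover, $\Delta_m>0$ for every $m\ge2$, unless $w_\epsilon$ is constant over all separations smaller than the diameter of the cloud. No expansion in $w$ or $1/N$ is involved. Within this class, and apart from that trivial exception, locality is thus necessary as well as sufficient for the $\sqrt m$ law.

**Leading dipolar shift.** Assume Eqs. (4) and (5), and let $\epsilon\to0$ with $\mu\to\mu_0>0$ and with $e$, $w$ and $m\ge2$ fixed. This is the limit $N\propto\epsilon^{-2}\to\infty$ at fixed central Fermi momentum $k_F$. Let $n_0=G(\mu_0-r^2/2)$ be the local TF profile. Suppose that the squared sound speed $ne''(n)$ increases strictly over the densities in this profile, as it does for Eq. (1). Then

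$$
\omega_m^2=m-\epsilon\,a_{dd}\,P_2(\cos\theta)\,\Delta_m[n_0,|\mathbf z|^{-3}]+o(\epsilon).\tag{11}
$$

For tilted dipoles $m$ is no longer conserved, and Eq. (11) has the following precise meaning. All but a vanishing fraction of the spectral weight of $h$ lies in a window of width $o(\epsilon)$ about the stated value. The same window serves for $r^m\cos m\varphi$ and $r^m\sin m\varphi$, so the doublet is not split at this order.

In physical units, with central density $n_c$ and TF radius $R$, Eq. (11) reads

$$
\boxed{\;\omega_m^2=m\,\omega_0^2-P_2(\cos\theta)\,S_m\,\frac{\hbar^2a_{dd}\,n_c}{M^2R^3}+o\!\left(\omega_0^2N^{-1/2}\right)\;}\tag{12}
$$

The number $S_m=\Delta_m[\nu,|\mathbf z|^{-3}]$ is finite and positive. It depends only on the profile $\nu$, which is $n_0$ scaled to unit height and radius. In particular, it does not depend on $\chi$ or $\ell$.

**Closed forms.** For Eq. (1), $\nu=(1-r^2)^p$ with $p=1$ at weak coupling and $p=2/3$ at strong coupling. For any $p>0$,

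$$
\begin{aligned}
S_m(p)={}&\frac{8\pi m\,\Gamma(p+1)\Gamma(m+p+1)}{\Gamma(p-\frac12)\Gamma(m+p-\frac32)\Gamma(m+2p-\frac12)}\\
&\times\Bigg\{\frac{\Gamma(m+\frac32)\Gamma(2p-2)}{m!}\Big[(p-\tfrac12)_{m-1}-(\tfrac32-p)_{m-1}\Big]\\
&\qquad-\sum_{j=0}^{m-2}\binom{m-1}{j}\frac{\Gamma(j+\frac52)\,(\frac32-p)_j\,\Gamma(m+2p-3-j)}{(j+1)!}\Bigg\},
\end{aligned}\tag{13}
$$

where $(a)_j$ is the rising factorial and removable singularities are understood as limits. At $p=1$ this gives

$$
S_2=\frac{96}{5},\qquad S_3=\frac{2048}{35},\qquad S_4=\frac{37312}{315},\qquad S_m\sim(16\ln2)\,m^2\quad(m\to\infty).\tag{14}
$$

For the quadrupole mode of perpendicular dipoles, taking $N\to\infty$ first,

$$
\frac{\omega_2^2}{\omega_0^2}-2\simeq
\begin{cases}
-\dfrac{24}{5\pi}\,\dfrac{a_{dd}}{R}, & k_Fa_{dd}\ll1,\\[3mm]
-\dfrac{9}{256}\sqrt{\dfrac{3}{5N}}\;S_2(\tfrac23)\approx-\dfrac{0.50}{\sqrt N}, & k_Fa_{dd}\gg1 .
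\end{cases}\tag{15}
$$

At strong coupling the shift saturates at a value that depends on $N$ alone.

## III. Analytical results

Both Eq. (10) and Eq. (11) follow from one identity. Since $h$ is harmonic,

$$
\sigma_h\equiv Lh=-\nabla h\cdot\nabla n .
$$

Take the scalar product of Eq. (7) with $\nabla h$ and use $\mathbf x\cdot\nabla h=mh$. This gives $e''(n)\sigma_h=mh+\nabla h\cdot W\nabla n$. Adding $W\sigma_h$, we obtain

$$
Ah=mh+\rho,\qquad
\rho(\mathbf x)=\int d^2y\;w_\epsilon(\mathbf x-\mathbf y)\,[\nabla h(\mathbf x)-\nabla h(\mathbf y)]\cdot\nabla n(\mathbf y).\tag{16}
$$

No symmetry of the cloud has been used. For $m=1$, $\nabla h$ is constant and $\rho=0$, which is Kohn's theorem. For $w=0$ we recover the result of Ref. [1].

When $n$ and the kernel are radial, $\sigma_h=-mr^{m-1}n'(r)e^{im\varphi}$ and

$$
\rho=m\,e^{im\varphi}\int ds\;s\,n'(s)\left[r^{m-1}K_1(r,s)-s^{m-1}K_m(r,s)\right].
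$$

Also $\langle\sigma_h,h\rangle=-2\pi m\int r^{2m}n'\,dr$. For decreasing $n$, symmetrizing in $r$ and $s$ yields

$$
\frac{\langle\sigma_h,\rho\rangle}{\langle\sigma_h,h\rangle}=-\Delta_m[n,w_\epsilon].\tag{17}
$$

This last step is purely algebraic, and does not require $n$ to be the equilibrium density.

### A. Nodeless excitations with a repulsive interaction

A radial, nonincreasing, integrable $w_\epsilon$ is a superposition of the indicator functions of discs $|\mathbf z|<d$, with the positive weight $-dw_\epsilon(d)$. For a single disc,

$$
K_k=\frac{2\sin kt_0}{k},
$$

where $t_0(r,s)\in[0,\pi]$ is the half-width of the allowed range of angles. Since $|\sin mt_0|\le m\sin t_0$, superposition gives

$$
K_1\ge|K_m|,\qquad\int_0^\infty ds\;s^2K_1(r,s)=Br .\tag{18}
$$

The second relation says that the average of $\mathbf x$ over a disc is its value at the centre.

We next show that the equilibrium density decreases outward. Equation (6) is equivalent to

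$$
n=\tilde G\!\left(\mu-\tfrac12r^2-w_\epsilon*n\right),
$$

where $\tilde G$ is the inverse of $e'(n)-Bn$, again extended by zero. Its Lipschitz constant is at most $1/\tilde b$, with $\tilde b=b-B>B$. This map is therefore also a contraction.

Consider the closed set of bounded radial functions with $0\le-n'\le r/\tilde b$. For these, $(w_\epsilon*n)'=\int K_1n's\,ds$, so Eq. (18) gives $0\le-(w_\epsilon*n)'\le Br/\tilde b$. The radial derivative of the argument of $\tilde G$ then lies between $-r$ and $-(1-B/\tilde b)r$. Hence the set is mapped into itself and contains the fixed point. It follows that $\Omega$ is a disc, of radius $R$ say, and that $n'<0$ for $0<r<R$.

The operator $A$ now commutes with rotations. In the sector $m$, the spectral theorem gives the sum-rule bound

$$
\omega_{m,0}^2\le\frac{(Ah,Ah)}{(h,Ah)}=\frac{\langle\sigma_h,mh+\rho\rangle}{\langle\sigma_h,h\rangle}=m-\Delta_m .
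$$

By Eq. (18), both terms in the integrand of Eq. (9) are nonnegative. If $w_\epsilon$ is not constant on $(0,2R)$, discs with $0<d<2R$ carry positive weight. For each of them, $0<t_0<\pi$ on the set $|r-s|<d<r+s$, which has positive measure in $(0,R)^2$. There $K_1>K_m$ for $m\ge2$, so $\Delta_m>0$. This establishes Eq. (10) and its strictness.

The argument also works in an isotropic three-dimensional trap, with $h=r^lY_{lm}$. For a ball, $K_l\propto\int_u^1P_l=(1-u^2)P_l'(u)/[l(l+1)]$ with $u=\cos t_0$. The bound $|P_l'(u)|<l(l+1)/2$, valid for $|u|<1$ and $l\ge2$, replaces the inequality for the sines.

### B. The large-$N$ limit

Ordinary perturbation theory does not directly give Eq. (11). The norm of $W$ does not tend to zero, the edge of the cloud moves with $\epsilon$, and $\nabla n_0$ jumps at the edge, where Eq. (2) would assign an infinite energy to the fluctuation. We instead use Eq. (16) to construct an approximate eigenfunction with error $o(\epsilon)$. All the clouds lie in a fixed disc of radius $R_*$, on which the $L^2$ limits below are taken.

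**Convergence of the equilibrium.** We have $Wq=\int w(\mathbf z)[q(\cdot-\epsilon\mathbf z)-q]\,d^2z$. Thus $Wq\to0$ in $L^2$ for each $q\in L^2$, and $Wn_0\to0$ uniformly. Equation (6) gives

$$
b(1-\kappa)\|n-n_0\|_\infty\le|\mu-\mu_0|+\|Wn_0\|_\infty\to0 .
$$

The argument of $G$ in Eq. (6) then also converges uniformly. Consequently $\gamma\equiv\mathbf 1_\Omega/e''(n)$ converges boundedly and almost everywhere to its local counterpart $\gamma_0$.

Let $T$ be $H^{-1}$, extended by zero outside $\Omega$. It is uniformly bounded and satisfies $Tq=\gamma(q-WTq)$, so

$$
(1-\kappa)\|Tq-\gamma_0q\|_2\le\|(\gamma-\gamma_0)q\|_2+b^{-1}\|W(\gamma_0q)\|_2\to0 .\tag{19}
$$

Equation (7) states that $\nabla n=-T\mathbf x$. Hence $\nabla n\to\nabla n_0$ in $L^2$.

**Convergence of the remainder.** The difference $\nabla h(\mathbf x)-\nabla h(\mathbf x-\mathbf z)$ is a polynomial that vanishes at $\mathbf z=0$. So $\rho/\epsilon$ is a finite sum of polynomials in $\mathbf x$ times convolutions of $\nabla n$ with the kernels

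$$
\epsilon^{-1}\mathbf z^\alpha\,w_\epsilon(\mathbf z)\,\mathbf 1_{|\mathbf z|<2R_*},\qquad|\alpha|\ge1 .
$$

Their Fourier transforms are uniformly bounded and converge pointwise. For $|\alpha|\ge2$ this follows from the integrable majorant $C|\mathbf z|^{|\alpha|-3}$. For $|\alpha|=1$ the kernel is odd, and its transform is an angular integral, with bounded weight, of

$$
\int_0^{2R_*}\chi\!\left(\frac{t}{\epsilon\ell}\right)\frac{\sin(t\,\mathbf k\cdot\hat{\mathbf z})}{t}\,dt .
$$

This is uniformly bounded by the second mean value theorem, and it converges by dominated convergence.

Plancherel's theorem now shows that $\rho/\epsilon$ has an $L^2$ limit $\rho_0$. The same limit results if $n$ is replaced by $n_0$ in the integral in Eq. (16). Because $n_0$ is radial, the isotropic part of Eq. (4) contributes only angular momentum $m$ to $\rho_0$. The anisotropic part contributes only $m\pm2$.

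Put $\sigma_0=-\nabla h\cdot\nabla n_0=m\gamma_0h$. Applying Eq. (17) to $n_0$ and to the isotropic part of the kernel gives

$$
\lambda\equiv\frac{\langle\sigma_0,\rho_0\rangle}{\langle\sigma_0,h\rangle}=-a_{dd}\,P_2(\cos\theta)\,\Delta_m[n_0,|\mathbf z|^{-3}].\tag{20}
$$

To justify removing the cutoff here, write out the angular integral in Eq. (9). The factor multiplying $w$ is

$$
\tfrac12(r^{m-1}-s^{m-1})^2\cos t+(rs)^{m-1}(\cos t-\cos mt)=O(|\mathbf x-\mathbf y|^2).
$$

The integrand is thus dominated by $C|n_0'(r)n_0'(s)|/|\mathbf x-\mathbf y|$, which is integrable. This shows that $S_m$ is finite, and the disc decomposition of Sec. III A shows that it is positive.

**Absence of resonances.** Let $L_0=-\nabla\cdot n_0\nabla$ on the local cloud. We claim that

$$
\gamma_0(\rho_0-\lambda h)\ \text{ lies in the }L^2\text{ closure of }\ \{(L_0-m\gamma_0)u:\ u\text{ smooth}\}.\tag{21}
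$$

Let $\zeta\in L^2$ be orthogonal to this set. By rotational symmetry it suffices to consider $\zeta=r^ky(\xi)e^{ik\varphi}$, with $\xi=r^2/2$, $y$ real, and $k\in\{m-2,m,m+2\}$. In this step primes denote $d/d\xi$, so $n_0'=-\gamma_0$. Orthogonality gives

$$
F'=-\Lambda\,\xi^k\gamma_0\,y,\qquad F\equiv\xi^{k+1}n_0v,\qquad v\equiv y',\qquad\Lambda\equiv\frac{m-k}{2}\le1 .\tag{22}
$$

We first check that $y$ and $v$ are bounded. The solution that is singular at the origin is not square integrable for $k\ge1$. For $k=0$ it is excluded by a test function that is constant near the origin. At the edge, a test function equal to $r^ke^{ik\varphi}$ there gives $F(\mu_0)=0$. With $\delta=\mu_0-\xi$, the Cauchy-Schwarz inequality then yields $F=O(\delta^{1/2})$. Since $n_0$ vanishes linearly, $v=O(\delta^{-1/2})$ and $y$ is bounded. Equation (22) improves this to $F=O(\delta)$, so $v$ is bounded too.

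Set $c^2=n_0e''(n_0)$ and $X=\xi v'+(k+1)v$. Equation (22) becomes $c^2X=\xi v-\Lambda y$, whose derivative is

$$
(c^2X)'=X-(k+\Lambda)v .
$$

Multiply by $n_0\xi^{k+1}v$ and integrate by parts, using $c^2n_0'=-n_0$ and $(\xi^{k+1}v)'=\xi^kX$. The boundary terms vanish, leaving

$$
(k+\Lambda)\int n_0\xi^{k+1}v^2\,d\xi=\int n_0c^2\xi^kX^2\,d\xi .\tag{23}
$$

This is the analogue of the variational identity for stellar pulsations [13]. The pressure $P=\int_0^{n_0}ne''(n)\,dn$ obeys $P'=-n_0$. It also obeys $P<n_0c^2$, because the sound speed increases with density. If $v\not\equiv0$, then $X\not\equiv0$, and the right-hand side of Eq. (23) strictly exceeds

$$
\int P\xi^kX^2d\xi=\int P\xi^{k+2}v'^2d\xi+(k+1)\int n_0\xi^{k+1}v^2d\xi .
$$

This would force $\Lambda>1$, a contradiction. Thus $v\equiv0$ and $\Lambda y=0$, which means that $\zeta$ is a multiple of $h$. By Eq. (20), $h$ is orthogonal to $\gamma_0(\rho_0-\lambda h)$. This proves Eq. (21).

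**The approximate eigenfunction.** For fixed smooth $u$, Eq. (16) and the limits above give, in $L^2$,

$$
\begin{aligned}
\epsilon^{-1}T(A-m-\epsilon\lambda)(h+\epsilon u)&=T\left[\rho/\epsilon-\lambda h-(m+\epsilon\lambda)u\right]+Lu\\
&\longrightarrow\gamma_0(\rho_0-\lambda h)+(L_0-m\gamma_0)u .
\end{aligned}
$$

By Eq. (21), the limit can be made arbitrarily small by the choice of $u$. Since $H$ is uniformly bounded, a diagonal choice produces functions $f_\epsilon$ and numbers $\eta_\epsilon\to0$ such that

$$
\|f_\epsilon-h\|\to0,\qquad\|(A-m-\epsilon\lambda)f_\epsilon\|\le\epsilon\,\eta_\epsilon .
$$

By the spectral theorem, the weight of $f_\epsilon$ farther than $\epsilon\sqrt{\eta_\epsilon}$ from $m+\epsilon\lambda$ is at most $\eta_\epsilon$. The weight of $h$ outside this window therefore tends to zero, while $\|h\|$ stays bounded away from zero. As $A$ is real, the same holds for the real and imaginary parts of $h$. This establishes Eq. (11). Equation (12) follows from the scaling $\Delta_m[n_c\nu(\cdot/R),|\mathbf z|^{-3}]=S_mn_c/R^3$.

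### C. Weak and strong coupling

For Eq. (1), $\psi=\sqrt\nu$ solves

$$
\tau\psi^2+(1-\tau)\psi^3=1-r^2,\qquad\tau=\left(1+\frac{32}{9\pi}k_Fa_{dd}\right)^{-1}.
$$

Since $\psi\le1$, we have $[\tau+(1-\tau)\psi]^3\ge1-r^2$. Hence

$$
|\nu'|=\frac{4r}{2\tau+3(1-\tau)\psi}\le2(1-r^2)^{-1/3}.
$$

By dominated convergence, $S_m$ is continuous on $0\le\tau\le1$. Its weak- and strong-coupling limits are therefore $S_m(1)$ and $S_m(2/3)$.

To evaluate $S_m(p)$, put $q=p-1$ and suppose first that $p>3$. The cutoff can then be removed in each term of $\rho=\nabla h\cdot W\nabla\nu+W\sigma_h$ separately, and for the kernel $|\mathbf z|^{-3}$ we have $W=-2\pi\sqrt{-\nabla^2}$. We use the following form of the Weber-Schafheitlin integral [14], valid for $r<1$:

$$
\sqrt{-\nabla^2}\left[r^ke^{ik\varphi}(1-r^2)_+^q\right]=r^ke^{ik\varphi}\,U_k(r^2),
$$

$$
U_k(t)=\frac{2\,\Gamma(q+1)\Gamma(k+\frac32)}{\Gamma(q+\frac12)\,k!}\;{}_2F_1\!\left(k+\tfrac32,\tfrac12-q;k+1;t\right).
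$$

Since $\nabla\nu=-2p\,\mathbf x(1-r^2)^q$, we find $\sigma_h=2pm\,h(1-r^2)^q$ and $\rho=-4\pi pm\,h\,(U_m-U_1)$. Equation (17) gives

$$
S_m(p)=4\pi pm\;\overline{U_m-U_1},\tag{24}
$$

where the bar is the average over $0<t<1$ with weight $t^m(1-t)^q$.

We average term by term, using $\overline{t^i}=(m+1)_i/(m+q+2)_i$. For $U_m$, Gauss's summation theorem gives

$$
\overline{{}_2F_1(m+\tfrac32,\tfrac12-q;m+1;t)}=\frac{\Gamma(m+q+2)\Gamma(2q)}{\Gamma(q+\frac12)\Gamma(m+2q+\frac32)} .
$$

For $U_1$ we first insert the Chu-Vandermonde identity

$$
\frac{(m+1)_i}{(2)_i}=\sum_{j=0}^{m-1}\binom{m-1}{j}\frac{i(i-1)\cdots(i-j+1)}{(j+1)!},
$$

and then apply Gauss's theorem for each $j$:

$$
\overline{{}_2F_1(\tfrac52,\tfrac12-q;2;t)}=\frac{\Gamma(m+q+2)}{\Gamma(m+q-\frac12)\Gamma(m+2q+\frac32)}\sum_{j=0}^{m-1}\binom{m-1}{j}\frac{(\frac52)_j(\frac12-q)_j\,\Gamma(m+2q-1-j)}{(j+1)!}.
$$

Substituting into Eq. (24), and combining the term $j=m-1$ with the contribution of $U_m$, gives Eq. (13). The radial kernel in Eq. (9) has only a logarithmic singularity, so that integral is analytic for $\operatorname{Re}p>0$. Equation (13) therefore extends to every $p>0$.

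For $m=2$, the duplication formula reduces it to

$$
S_2(p)=3\pi\,4^{p-1}\frac{\Gamma(p)\Gamma(p+1)\Gamma(p+3)}{\Gamma(p+\frac12)\Gamma(2p+\frac32)},
$$

so that $S_2(1)=96/5$ and $S_2(2/3)\approx18.2$. For general $m$, the limit $p\to1$ is

$$
S_m(1)=8m(m+1)\sum_{k=1}^{m-1}\left[\frac{2}{2k-1}-\frac{\beta_{m-1-k}}{k\,\beta_{m-1}}\right],\qquad
\beta_j=\frac{\Gamma(j+\frac52)\Gamma(j+\frac12)}{j!\,(j+1)!}.
$$

Since $\beta_j=1+O(1/(j+1))$, the sum tends to $2\ln2$ as $m\to\infty$. This gives Eq. (14).

Equation (15) follows from the TF relations in oscillator units. At weak coupling, $n_c=R^2/4\pi$. At strong coupling, $C_{dd}n_c^{3/2}=R^2/2$ and $N=\frac35\pi n_cR^2$.

As an independent check, apply the area-preserving stretch used in Ref. [8] to Eq. (2). It gives $\omega_2^2=2+\frac34E_{\rm nl}/E_{\rm trap}$. For $\nu=1-r^2$ and unit coupling, $E_{\rm nl}=-32\pi/15$ and $E_{\rm trap}=\pi/12$, which reproduces $S_2=96/5$.

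## IV. Closing remarks

We have shown that the $\sqrt m$ law is a strict upper bound for decreasing repulsive interactions, and have found the exact leading departure from it in a 2D dipolar gas. This also determines the surface spectrum through order $N^{-1/2}$ for tilted dipoles, an extension proposed in Ref. [1]. The equation of state enters only through the TF profile. Correlation energies, or the tilt dependence of $e(n)$, can therefore be included without changing Eq. (12), provided the stated stability conditions hold.

The proofs concern ideal, zero-temperature hydrodynamics based on Eq. (3). They do not derive that functional from the many-body problem. Equation (11) holds at fixed $m$, and we have not obtained a rate for its remainder.

The vW term has been omitted, as it is in the analytical part of Ref. [1]. Boundary-layer calculations for condensates [15,16] suggest that it raises $\omega_m^2/\omega_0^2$ by an amount of order $\lambda_{\rm vW}N^{-1}\ln N$, where $\lambda_{\rm vW}\approx0.03$ [1]. For a rough comparison, take the $^{161}$Dy parameters of Ref. [1], $a_{dd}\approx0.1$ in oscillator units, with $N=10^3$. Then $n_c\approx4.9$ and $R\approx10.9$. Using $S_2\approx19$, between its two limits, Eq. (12) gives a shift of about $-7\times10^{-3}$ in $\omega_2^2/\omega_0^2$, against a gradient scale of $2\times10^{-4}$. On this estimate, the nonlocal term is by far the larger finite-size correction, and it has the opposite sign.

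The tilt offers a direct test. A local interaction of any strength leaves the surface frequencies at $\sqrt m\,\omega_0$, whereas the shift in Eq. (12) changes sign, for all $m\ge2$ together, at $\theta\approx54.7^\circ$.
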